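# The Schurian-finite blocks of integral type B Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which blocks of integral type B Hecke algebras are Schurian-finite, for every $q\ne1$ and over every algebraically closed field. This settles the cases in defects 3 and 4 left open by Ariki, Lyle, Speyer and Wang, and removes their assumption $e\neq2$. The answer does not depend on the characteristic, and it is not the conjectured one. For $e=4$ there are exactly two Scopes classes of Schurian-finite blocks of defect 3, governed by the preprojective algebra of type $E_6$. We also prove the conjecture of the same authors on level 2 cyclotomic $q$-Schur algebras.

## 1. Introduction

Fix an algebraically closed field $\mathbb F$. A module with endomorphism ring $\mathbb F$ is called a *brick*, and a finite-dimensional algebra is *Schurian-finite* if it has finitely many bricks up to isomorphism. This property is equivalent to $\tau$-tilting finiteness [DIJ].

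In quantum characteristic $e\ge3$, a block of a type A Hecke algebra is Schurian-finite exactly when its defect is at most 1 [ALS]. Ariki, Lyle, Speyer and Wang [ALSW] studied the type B algebras $\mathcal H_n(q,Q_1,Q_2)$ for $q\ne1$ and $e\geq3$. They settled the non-integral case and most of the *integral* case, in which $Q_2=q^sQ_1$. They left open:

- for $e=3$, eight Scopes classes of defect 3;
- for $e\ge4$, the blocks of defect 3 whose core block has defect 1;
- for $e\ge4$ and $s=0$, the blocks of defect 4 whose core block has defect 2.

The last two families were conjectured to be Schurian-infinite. We settle all three, as well as the case $e=2$. Blocks are written as cyclotomic quiver Hecke algebras $R^\Lambda(\beta)$, with $\Lambda=\Lambda_0+\Lambda_s$ and $0\le s<e$. For $e=3$ we may assume $s\in\{0,1\}$.

**Theorem 1.1.** *Let $B$ be a block of an integral type B Hecke algebra with $q\ne1$. In any characteristic, $B$ is Schurian-finite if and only if one of the following holds.*

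1. *$\operatorname{def}B\le1$.*
2. *$e=2$ and $\operatorname{def}B\le3$.*
3. *$s=0$ and $\operatorname{def}B=2$.*
4. *$e=3$, $s=1$, $\operatorname{def}B=2$, and $B$ is Scopes equivalent to neither $R^\Lambda(\delta+\alpha_0+\alpha_2)$ nor $R^\Lambda(\delta+\alpha_1+\alpha_2)$.*
5. *$e=3$, $s=0$, $\operatorname{def}B=3$, and $B$ is Scopes equivalent to neither $R^\Lambda(\delta+\alpha_0)$ nor $R^\Lambda(2\delta+\alpha_1+\alpha_2)$.*
6. *$e=4$, $s=0$, and $B$ is Scopes equivalent to one of the defect 3 blocks*
$$R^\Lambda(4\alpha_0+3\alpha_1+\alpha_2+3\alpha_3),\qquad R^\Lambda(4\alpha_0+6\alpha_1+7\alpha_2+6\alpha_3).$$

In particular, every integral block of defect at least 4 is Schurian-infinite.

**Remark.** As stated, Conjecture 1.3 and Theorem 1.4 of [ALSW] include the blocks in (3), although Section 6 of that paper shows them to be Schurian-finite. We use the results proved in the body of [ALSW], collected in Theorem 2.1. The blocks in (6) disprove the conjecture even after this correction.

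The corresponding conjecture for Schur algebras [ALSW, Conjecture 1.5] is true.

**Theorem 1.2.** *For $e\ge3$, a block of a level 2 cyclotomic $q$-Schur algebra is Schurian-infinite if and only if its defect is at least 2.*

We do not treat $q=1$, or the non-integral blocks with $e=2$, which are Morita equivalent to tensor products of type A blocks.

Section 2 shows that Schurian-infiniteness need only be checked in characteristic 0. Section 3 describes the open blocks by patterns of dots and brackets. In Section 4 we find the Schurian-infinite ones, and compute the graded Cartan matrices of the non-core blocks of defect 3 with $s=0$. Section 5 proves finiteness in cases (5) and (6). Section 6 treats $e=2$, and Section 7 proves Theorem 1.2.

## 2. Blocks and reduction techniques

### 2.1. Blocks

We take $e$ finite, since a block for $e=\infty$ is isomorphic to one for large $e$. By [LyM, BK1], the blocks are the algebras $B_\mu=R^\Lambda(\beta)$, where $\mu=\Lambda-\beta$ is a weight of the $\widehat{\mathfrak{sl}}_e$-module $V(\Lambda)$. They are graded symmetric algebras with self-dual simple modules $L_a$. The projective cover of $L_a$ is $P_a$.

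The defect of $B_\mu$ is $(\Lambda|\beta)-\frac12(\beta|\beta)\ge0$. Let $h$ be maximal such that $\mu+h\delta$ is a weight. The *core block* of $B=B_\mu$ is $C=B_{\mu+h\delta}$, and $\operatorname{def}B=\operatorname{def}C+2h$. Blocks of defect at most 1 have finite representation type [Ar].

**Theorem 2.1** ([ALSW, Sections 5–7]). *Let $e\ge3$. Theorem 1.1 holds for blocks of defect 2. Moreover, $B$ is Schurian-infinite if $h\ge2$, if $h=0$ and $\operatorname{def}B\ge3$, or if $e=3$, $s\neq0$ and $\operatorname{def}B=3$.*

For $e\ge3$ it therefore remains to consider $h=1$ and $\operatorname{def}C\ge1$.

In characteristic 0 the classes of the $P_a$ form the canonical basis, and by [BK2]
$$\dim_v\operatorname{Hom}(P_a,P_b)=v^{\operatorname{def}B}(P_a,P_b)\in\delta_{ab}+v\mathbb N[v].$$
Here $(\ ,\ )$ is the contravariant form, with $e_i$ adjoint to $f_i$. The basic algebra is thus positively graded. The *graph* of $B$ joins $a$ and $b$ when $v$ occurs in this polynomial, and every edge gives arrows in both directions in the Gabriel quiver. By [ALS, Corollary 2.12], a block is Schurian-infinite if its quiver contains a doubled 4-cycle or a doubled $\tilde D_4$.

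### 2.2. Reduction to characteristic 0

The lifting of silting complexes used below is well known; see [Ei, Gn].

**Proposition 2.2.** *Let $\mathcal O$ be a complete discrete valuation ring with residue field $\mathbb F$, and let $\mathbb K$ be an algebraic closure of its fraction field. Let $H$ be an $\mathcal O$-algebra, free of finite rank. Suppose that the map*
$$\iota:K_0(\operatorname{proj}H_{\mathbb F})_{\mathbb R}\to K_0(\operatorname{proj}H_{\mathbb K})_{\mathbb R}$$
*given by lifting projectives is surjective. If $H_{\mathbb F}$ is Schurian-finite, so is $H_{\mathbb K}$.*

*Proof.* For a basic two-term silting complex $T$, let $C(T)$ be the cone spanned by the classes of its summands. These cones have full dimension and disjoint interiors. For a Schurian-finite algebra there are finitely many, and they cover the space [DIJ].

Given such a complex $T$ over $H_{\mathbb F}$, lift its summands to obtain a complex $\tilde T$ of projective $H$-modules. The group $\operatorname{Hom}(\tilde T,\tilde T[1])$ is the cokernel of
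$$\operatorname{End}(\tilde T^{-1})\oplus\operatorname{End}(\tilde T^0)\to\operatorname{Hom}(\tilde T^{-1},\tilde T^0).$$
It commutes with base change, so it vanishes by Nakayama's lemma. Hence $\tilde T_{\mathbb K}$ is presilting, and can be completed to a two-term silting complex $T^+$ [AIR].

We have $\iota C(T)\subseteq C(T^+)$. So finitely many cones $C(T^+)$ cover the target of $\iota$, and $H_{\mathbb K}$ has no further basic two-term silting complexes. ∎

**Corollary 2.3.** *If $R^\Lambda(\beta)$ is Schurian-infinite in characteristic 0, it is so in every characteristic.*

*Proof.* Define $R^\Lambda(\beta)$ over the Witt vectors of $\mathbb F$. It is finitely generated and its two fibres have equal dimension [BK2], so it is free. The characters of simple modules are linearly independent [KL]. Hence the projectives $R^\Lambda(\beta)e(\nu)$ span both real Grothendieck groups, and $\iota$ is surjective. ∎

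### 2.3. Reflections

Let $E_i,F_i$ be the restriction and induction functors, and let $x$ be the endomorphism of $F_i$ given by the last polynomial generator. Put $m=\langle\alpha_i^\vee,\mu\rangle$, and suppose $m>0$. If $M$ is a $B_\mu$-module with $E_iM=0$, then by [KK]
$$E_iF_iM=\bigoplus_{r=0}^{m-1}x^rM,\qquad \operatorname{End}(F_iM)=\bigoplus_{r=0}^{m-1}x^r\operatorname{End}(M).\tag{2.1}$$

Write $a'=\tilde f_i^{\,m}a$. Call $a$ and $a'$ *exceptional* if $E_iL_a\ne0$. Chuang and Rouquier [CR, Theorem 6.4] show that the complex of graded bimodules
$$\Theta=(\cdots\to F_i^{(m+1)}E_i\to F_i^{(m)})$$
is a derived equivalence from $B_\mu$ to $B_{s_i\mu}$. It identifies the graded centres, compatibly with their actions on objects.

On modules without exceptional composition factors, $\Theta=F_i^{(m)}$ is an equivalence of Serre subcategories taking $L_a$ to $L_{a'}$. In particular it preserves arrows between non-exceptional vertices. If there are no exceptional vertices, it is a *Scopes equivalence*.

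Let $\bar P_t$ be the quotient of $P_t$ by the images of its non-invertible endomorphisms. Let $c_{ab}$ denote the ungraded Cartan invariants. The next lemma is a standard computation with two-term tilting complexes.

**Lemma 2.4.** *Suppose $\mu+2\alpha_i$ is not a weight and $B_{\mu+\alpha_i}$ has a unique indecomposable projective $G$. Then there is one exceptional vertex $t$, with $P_t=F_iG$ and $\Theta P_t=P_{t'}[1]$. For $a\ne t$,*
$$\operatorname{Ext}^1(L_{a'},L_{t'})\cong\operatorname{Hom}(L_a,\bar P_t),\qquad [\bar P_t:L_a]=[\bar P_{t'}:L_{a'}]=\frac{c_{at}+c_{a't'}}{c_{tt}}.$$

*Proof.* The crystal gives uniqueness of $t$, and $F_iG$ is indecomposable by (2.1). The complex $\Theta P_t$ has $m+2$ copies of $P_{t'}$ in degree $-1$ and $m+1$ copies in degree 0. It is indecomposable without self-extensions, so it is $P_{t'}[1]$.

Consequently $L_{t'}$ occurs once in $H^{-1}(\Theta\bar P_t)$ and not in $H^0(\Theta\bar P_t)$. For $a\neq t$, the groups $\operatorname{Hom}(\bar P_t,L_a)$, $\operatorname{Ext}^1(\bar P_t,L_a)$ and $\operatorname{Hom}(L_a,\bar P_t[-1])$ vanish. Applying $\Theta$ shows in turn that $H^0=0$, that $L_{a'}$ is not in the top of $H^{-1}$, and that it is not in the socle. Thus $\Theta\bar P_t=L_{t'}[1]$, which gives the first formula.

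It also gives $[\Theta P_a]=[P_{a'}]-[\bar P_t:L_a][P_{t'}]$. Pairing with $[\Theta P_t]=-[P_{t'}]$ computes $[\bar P_t:L_a]$. Exchanging $E_i$ and $F_i$ computes $[\bar P_{t'}:L_{a'}]$. ∎

## 3. Bipartitions in blocks with $h=1$

### 3.1. Patterns

We view a bipartition as the pair of $\beta$-sets $X=\{\lambda^{(1)}_k-k\}$ and $Y=\{\lambda^{(2)}_k-k+s\}$. Put the symbol $\vee$ at each element of $Y\setminus X$, and $\wedge$ at each element of $X\setminus Y$. Reading from left to right gives the *word* of the bipartition. The word and the function $1_X+1_Y$ determine $(X,Y)$.

Let $B$ have $h=1$ and $\operatorname{def}C\geq1$. By [Fa] (see [ALSW, §4.6]), after reordering the components and choosing the charges suitably, all bipartitions of $C$ have the same function $\omega=1_X+1_Y$. Along each residue class modulo $e$, or *runner*, it reads
$$\dots,2,2,0,0,\dots\qquad\text{or}\qquad\dots,2,2,1,0,0,\dots.$$
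There are $\mathrm n$ symbols $\wedge$ and $\mathrm p\ge \mathrm n$ symbols $\vee$, where $\operatorname{def}C=\mathrm n$ and $s=\mathrm p-\mathrm n$. Put $N=\mathrm n+\mathrm p$.

On each runner of the first kind, place a dot $\bullet$ at the first zero. Let $o_1<\dots<o_N$ be the positions where $\omega=1$. Place an opening bracket at $o_j$ and a closing bracket at $\bar o_j=o_j+e$. These dots and brackets are the *marks*. Read from left to right, they form the *pattern* of $B$. The sign automorphism replaces the pattern by its mirror image.

**Example 3.1.** The blocks in Theorem 1.1(5) and (6) have the following patterns.

| $e$ | $\beta$ | a bipartition of $C$ | pattern |
|---|---|---|---|
| 3 | $\delta+\alpha_0$ | $((1),\varnothing)$ | $((\bullet))$ |
| 3 | $2\delta+\alpha_1+\alpha_2$ | $((3,1^2),\varnothing)$ | $(){\bullet}()$ |
| 4 | $4\alpha_0+3\alpha_1+\alpha_2+3\alpha_3$ | $((2^2),(2,1))$ | ${\bullet}(()){\bullet}$ |
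| 4 | $4\alpha_0+6\alpha_1+7\alpha_2+6\alpha_3$ | $((4^2,2^2),(4,1^3))$ | ${\bullet}()(){\bullet}$ |

A block is determined by its rank and the total number of beads on each runner. Hence the bipartitions of $B$ are those with
$$1_X+1_Y=\omega-1_{\{u-e\}}+1_{\{u\}}$$
for some mark $u$, which we call the *type*. We write $(u,\sigma)$ for the bipartition of type $u$ with word $\sigma$. The word has length $N+2$ if $u$ is a dot, and length $N$ otherwise.

### 3.2. The crystal

We use the Fock space of [FLOTW, U]. The $i$-signature lists the addable ($A$) and removable ($R$) $i$-nodes by decreasing content, with $X$ before $Y$ at equal content. After repeatedly cancelling factors $AR$, the operator $\tilde f_i$ changes the first $A$ to $R$.

**Lemma 3.2.** *Let $m=\langle\alpha_i^\vee,\mu\rangle>0$.*

*(a) Suppose there is no $r\equiv i$ for which $r-1$ and $r$ are both marks. Then $s_i$ is a Scopes equivalence preserving the pattern, and $\tilde f_i^{\,m}$ preserves types and words.*

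*(b) Otherwise $r$ is unique, and $s_i$ interchanges the two marks. Call a bipartition active if its type is one of these marks, and any two symbols occupying $r-1,r$, or occupying $r-1-e,r-e$, read $\vee\wedge$. Then $\tilde f_i^{\,m}$ takes active bipartitions to active bipartitions of the other type. It preserves the type and word of all others. The bipartitions with $\varepsilon_i>0$ are the active ones of type $r$.*

*Proof.* The reflection interchanges the positions $r-1,r$ for all $r\equiv i$. On a bipartition without removable $i$-nodes, $\tilde f_i^{\,m}$ is this interchange.

A removable $i$-node requires at most one bead at some $r-1$ and at least one at $r$. Since $m>0$, this never happens for $\omega$. It can happen for type $u$ only if $u$ is one of two marks $r-1,r$. The possible pairs of marks, and all the signatures containing an $R$, are as follows.

| marks | $m$ | active, type $r$ | active, type $r-1$ | inactive |
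|---|---|---|---|---|
| $(\,\bullet$ | 1 | $RAA\mapsto RRA$ | $AAR\mapsto RAR$ | $ARA\mapsto ARR$ |
| $\bullet\,)$ | 1 | $RAA\mapsto RRA$ | $ARA\mapsto ARR$ | $AAR\mapsto RAR$ |
| $(\,)$ | 2 | $RAAA\mapsto RRRA$ | $AARA\mapsto RARR$ | $ARAA\mapsto ARRR$, $AAAR\mapsto RRAR$ |

Here adjacent symbols $\vee\wedge$ contribute $RA$, and $\wedge\vee$ contribute $AR$. The assertions can be read from the table. ∎

Regard the dots and opening brackets as real numbers. Moving them along a generic path applies a simple reflection whenever two become congruent modulo $e$. The configurations with a given pattern form a convex set. Hence, for fixed $\mathrm n$ and $\mathrm p$, the Scopes classes are given by the patterns. Likewise, two patterns differing by one interchange have representatives related as in (b). Other descriptions of Scopes classes are given in [ALSW, §4.7] and [CT].

Let $a_1<a_2<\cdots$ and $b_1<b_2<\cdots$ be the gaps of $X$ and $Y$. By [FLOTW, Theorem 2.10], $(X,Y)$ lies in the crystal of $V(\Lambda)$ if and only if, for every $k$:

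- $a_k\le b_k\le a_k+e$;
- the open intervals $(a_k,a_{k+1})$ and $(b_k,b_{k+1})$ together miss a runner.

We then call $(X,Y)$ a *vertex*. The inequalities $a_k\le b_k$ say that the word is a *lattice word*: no initial segment has more $\wedge$ than $\vee$.

**Lemma 3.3.** *Let $\sigma$ be a lattice word, and suppose a dot or closing bracket lies to the left of $u$. Then $(u,\sigma)$ is a vertex provided one of the following holds: $u$ is a closing bracket; a dot lies to the left of $u$; or a symbol $\wedge$ occurs at a position $\le u$.*

*Proof.* If $a\ne u-e$ is a gap of $X$, there are no beads at $a+e,a+2e,\dots$. So $a\mapsto a+e$ sends these gaps to gaps of $Y$.

If $u-e$ is a gap of $X$, each alternative supplies a further gap $b\le u$ of $Y$. It is respectively $u-e$, the dot, or the position of the $\wedge$. Hence $b_k\le a_k+e$.

The two intervals consist of beads to the right of $a_k$. If $a_k\neq u-e$, they miss the runner of $a_k$. If $a_k=u-e$, they miss the runner of a dot or closing bracket to the left of $u$. ∎

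**Lemma 3.4.** *In characteristic 0, two vertices are joined in the graph in each of the following cases.*

*(a) They have the same type, and their words differ by replacing a factor $\vee\wedge$ by $\wedge\vee$.*

*(b) They are $(u,\sigma)$ and $(u+1,\sigma)$, where $o_{j+1}=o_j+1$ and $u\in\{o_j,\bar o_j\}$.*

*Proof.* Write $G(\lambda)=\sum_\nu d_{\nu\lambda}\nu$ for the canonical basis, so that $d_{\nu\lambda}\in\mathbb N[v]$. The graded Cartan invariants are $\sum_\nu d_{\nu\lambda}d_{\nu\lambda'}$. It suffices to show that $v$ occurs in $d_{\lambda'\lambda}$.

(a) For $U_v(\mathfrak{sl}_\infty)$ this coefficient equals $v$, by the level 2 formula of [LM]. By [AJL], $G(\lambda)$ is an $\mathbb N[v]$-combination of the $U_v(\mathfrak{sl}_\infty)$ canonical basis, with coefficient 1 at $\lambda$.

(b) Take $i\equiv u+1$. The bipartitions $\lambda=(u+1,\sigma)$ and $\lambda'=(u,\sigma)$ have signatures $RA$ and $AR$. They occur in $f_i\nu$ for just one $\nu$, and $f_i\nu=\lambda+v\lambda'$. Since $\varepsilon_i(\lambda)=1$, the vector $G(\lambda)$ lies in the image of $f_i$. Hence $d_{\lambda'\lambda}=v$. ∎

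## 4. Blocks that are Schurian-infinite

We keep the notation of Section 3. By Corollary 2.3 we may work in characteristic 0.

### 4.1. Blocks with $N\ge3$

**Theorem 4.1.** *If $e\ge4$ and $N\ge3$, then $B$ is Schurian-infinite.*

*Proof.* Put $\tau=\vee^{\mathrm p-2}\wedge^{\mathrm n-1}$, $\sigma={\vee}{\vee}{\wedge}\tau$ and $\sigma'={\vee}{\wedge}{\vee}\tau$. In each case below, Lemmas 3.3 and 3.4 give a 4-cycle.

*Case 1: some dot $u$ has a dot or closing bracket to its left.* Take the four bipartitions $(u,\vee\rho_1\rho_2\tau)$ with $\rho_1,\rho_2\in\{\vee\wedge,\wedge\vee\}$. If a closing bracket lies to the left of $u$, at least three symbols lie at positions $\le u$, and one of them is $\wedge$. So Lemma 3.3 applies.

*Case 2: $\bar o_j$ and $\bar o_{j+1}$ are consecutive marks for some $j\ge2$.* Move $o_j$ to the right until it is adjacent to $o_{j+1}$. In the resulting block, $\{\bar o_j,\bar o_{j+1}\}\times\{\sigma,\sigma'\}$ is a 4-cycle. None of the interchanges of marks involves $\bar o_j$ or $\bar o_{j+1}$. These four vertices are therefore never exceptional, and the cycle occurs in the quiver of $B$.

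Case 1 and its mirror image cover all patterns with dots except $(\cdots(\bullet)\cdots)$, which falls under Case 2.

*Case 3: there are no dots, and Case 2 does not apply.* Then $N=e\ge4$. For each $2\le j<N$, an opening bracket lies between $\bar o_j$ and $\bar o_{j+1}$. So the pattern ends in $)()()$.

Replace this ending by $)(())$, choosing $o_N=o_{N-1}+1$. Then $\{o_{N-1},o_N\}\times\{\sigma,\sigma'\}$ is a 4-cycle, since the first three symbols lie to the left of $o_N$. We return to $B$ by interchanging $o_N$ and $\bar o_{N-1}$. The exceptional vertices have type $\bar o_{N-1}$, so the cycle survives. ∎

### 4.2. Blocks with $N=2$

Now $s=0$ and $\operatorname{def}B=3$. We allow any $e\geq2$.

Colour the brackets $o_1,\bar o_2$ *outer* and the brackets $o_2,\bar o_1$ *inner*. Dots carry both colours. A bracket is the type of one bipartition with a lattice word, which receives its colour. A dot is the type of two: we call ${\vee}{\vee}{\wedge}{\wedge}$ outer and ${\vee}{\wedge}{\vee}{\wedge}$ inner.

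An *interval* is a closed interval between consecutive marks of one colour, together with that colour. It stands for the bipartition of that colour whose type is its right endpoint. There are $e-1$ intervals of each colour. Below, $[k]$ is the symmetric quantum integer.

**Proposition 4.2.** *The vertices are the intervals, and $(P_a,P_b)=[2]\gamma_{ab}$, where*
$$\gamma_{aa}=[3]+1+\#\{\text{brackets in the interior of }a\}-\#\{\text{brackets at the ends of }a\}.$$
*For $a\ne b$, the non-zero values are as follows.*

| | $\gamma_{ab}=[2]$ | $\gamma_{ab}=1$ |
|---|---|---|
| same colour | they meet in a dot | they meet in a bracket |
| different colours | their interiors meet | they meet in one point |

*In Lemma 3.2(b), the exceptional vertex is the interval $[r-1,r]$, and the $k$th interval of each colour is sent to the $k$th.*

*Proof.* Suppose a dot is interchanged with a bracket. The two symbols in the definition of an active bipartition are the middle two if the bracket is outer. They are the first two or the last two if it is inner. So the active lattice word at the dot has the colour of the bracket. The last assertion now follows from Lemma 3.2. We prove the rest by following reflections from the dominant weight.

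*The dominant weight.* Here $\beta=\delta+\alpha_0$. The opening brackets are at $-1,0$, and the dots at $1,\dots,e-2$. The lattice bipartitions of types $o_1$ and $o_2$ are $((1^{e+1}),\varnothing)$ and $((1^e),(1))$, which are not vertices. For $1\le j<e$ put
$$\xi_j=f_jf_{j+1}\cdots f_{e-1}\,f_{j-1}\cdots f_1,\qquad I_j=\xi_jf_0^{(2)}v_\Lambda,\qquad O_j=f_0\xi_jf_0v_\Lambda.$$
The corresponding products of crystal operators give the $j$th inner and outer intervals.

Let $z_{jk}$ be $[2]$, $1$ or $0$ according as $|j-k|$ is $0$, $1$ or larger. The commutation relations give
$$(O_j,O_k)=[2]^2z_{jk},\qquad (I_j,O_k)=[2]z_{jk},\qquad (I_j,I_k)=[2]^2z_{jk},$$
with one exception: $(I_1,I_1)=(I_{e-1},I_{e-1})$ equals $[2][3]$ for $e\geq3$, and $[4]$ for $e=2$. So these are the classes of distinct indecomposable projectives, and the formula holds.

*Reflections.* In Lemma 3.2(b), $B_{\mu+\alpha_i}$ has defect $2-m$, and its basic algebra is $\mathbb F[y]/(y^2)$ or $\mathbb F$. So Lemma 2.4 applies. For $a\ne t$ we have $f_i^{(m)}P_a=P_{a'}+k_aP_{t'}$ with $k_a$ bar-invariant. Also $f_i^{(m)}P_t=[m+1]P_{t'}$.

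The vectors $P_t$ and $P_{t'}$ have equal norm, and $f_i^{(m)}$ is an isometry between their orthogonal complements. Writing $\gamma'$ for the new matrix, we obtain
$$\gamma'_{at}=[m+1]\gamma_{at}-k_a\gamma_{tt},\qquad \gamma'_{ab}=\gamma_{ab}+\frac{\gamma'_{at}\gamma'_{bt}-\gamma_{at}\gamma_{bt}}{\gamma_{tt}}.$$
The condition $\deg\gamma'_{at}\le1$ determines $k_a$.

If $m=2$, then $\gamma_{tt}=[3]-1$, so $\gamma'=\gamma$, as required.

If $m=1$, then $\gamma_{tt}=[3]$, and the values $1$ and $[2]$ of $\gamma_{at}$ are exchanged. The entry $\gamma_{ab}$ increases by 1 if $\gamma_{at}=\gamma_{bt}=1$. It decreases by 1 if $\gamma_{at}=\gamma_{bt}=[2]$, and is otherwise unchanged.

The intervals with $\gamma_{at}=1$, when they exist, are the one of the colour of $t$ beyond the bracket and the one of the other colour beyond the dot. The first loses a bracket endpoint, and the second gains an interior bracket. They were disjoint and now meet in the dot. The intervals with $\gamma_{at}=[2]$ undergo the reverse changes. This agrees with the formula. ∎

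**Corollary 4.3.** *Let $e\geq3$ and $N=2$. Then $B$ is Schurian-infinite, except possibly in these cases:*

- *$e=3$ and the dot is not between the inner brackets;*
- *$e=4$ and the pattern is ${\bullet}(()){\bullet}$ or ${\bullet}()(){\bullet}$.*

*Proof.* A dot with an inner mark on each side also has an outer mark on each side. The four intervals ending at it form a 4-cycle. Such a dot always exists for $e\ge5$. It exists for $e=3$ if the dot lies between the inner brackets.

For $e=4$ it exists unless both inner brackets lie between the dots. In that case the outer interval containing them is joined to all three inner intervals. If one of its ends is a dot, it has a fourth neighbour, giving $\tilde D_4$. ∎

## 5. Schurian-finite blocks of defect 3

We show that the exceptions in Corollary 4.3 are Schurian-finite. Decomposition matrices in defect 3 do not depend on the characteristic [FP, Corollary 1.2], so Proposition 4.2 holds over $\mathbb F$.

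Let $\Gamma$ be the graded basic algebra, with primitive idempotents $1_w$, and put $V_w=(1_w\Gamma1_w)_2$. Central elements of positive degree annihilate every brick. As in [EJR], we may therefore factor them out.

### 5.1. Nested brackets

For the pattern ${\bullet}(()){\bullet}$, call the inner intervals $a,b,a^*$ and the outer ones $d,c,d^*$, from left to right. The graph is
$$\begin{matrix}&&&&b\\&&&&|\\ d&-&a&-&c&-&a^*&-&d^*.\end{matrix}$$
We treat ${\bullet}(())$ at the same time by omitting $a^*,d^*$, and $(())$ by omitting $a,d$ as well.

Each $t\in\{b,d,d^*\}$ is exceptional for a reflection from a Scopes equivalent block. By (2.1), $1_t\Gamma1_t$ is commutative and generated by $V_t$, with $\dim V_b=1$ and $\dim V_d=2$. Lemma 2.4 and Proposition 4.2 give the composition factors
$$\bar P_b:\ b,\,c,\,c,\,a,\,a^*;\qquad \bar P_d:\ d,\,a,\,c.\tag{5.1}$$

Choose the block so that $o_2=o_1+1$, and let $i\equiv o_2$. Then $\langle\alpha_i^\vee,\mu\rangle=0$, and $\mu+2\alpha_i$ is not a weight. The block $B_{\mu+\alpha_i}$ is Scopes equivalent to $R^{2\Lambda_0}(\delta)$, whose basic algebra is
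$$K=\mathrm{Zig}\otimes\mathbb F[y]/(y^2).$$
Here $\mathrm{Zig}$ is the zigzag algebra of a line with $e-1$ vertices, the basic algebra of $R^{\Lambda_0}(\delta)$. Indeed, $y=x_1$ is central and the other relations are invariant under translating all $x_r$ by $y$; compare [ALSW, §6.3].

Applying $F_i$ to the indecomposable projectives gives the $P_w$ of norm $[2]^3$, namely $P_a,P_c,P_{a^*}$. Put $\pi=1_a+1_c+1_{a^*}$. By (2.1),
$$\pi\Gamma\pi=K\oplus xK,$$
with $x$ central. Let $\zeta_a,\zeta_c,\zeta_{a^*}$ be the degree 2 socle elements of $\mathrm{Zig}$. They are also central in $\pi\Gamma\pi$.

Let $t\in\{b,d,d^*\}$ have neighbour $w$. By adjunction $\pi P_t$ is a projective $K$-module. Its dimension vector shows that $\pi P_t\cong K1_w$. The elements $x,y,\zeta_a,\zeta_c,\zeta_{a^*}$ act on it from the left, and $V_t$ acts from the right. All act through the space $\langle y,\zeta_w\rangle$ of $K$-endomorphisms of degree 2.

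We now use (5.1). Since $[\bar P_d:L_a]=1$, the map $V_d\to\langle y,\zeta_a\rangle$ is bijective, and similarly for $d^*$. Since $[\bar P_b:L_c]=2$, the image of $V_b$ is spanned by some $\eta\neq0$, and
$$\operatorname{rad}\bar P_b\cong K1_c/\eta K1_c.\tag{5.2}$$
For $e=2$, this shows that $\bar P_b$ is uniserial of length 3.

For $e\ge3$, the equality $[\bar P_b:L_a]=1$ forces $y$ to occur in $\eta$. We may take $\eta\in y+\mathbb F\zeta_c$. Then (5.2) is $\mathrm{Zig}\,1_c$ as a $\mathrm{Zig}$-module.

### 5.2. A central quotient

Up to mirror image, the other patterns needed are ${\bullet}()(){\bullet}$, ${\bullet}()()$, $({\bullet}())$ and $({\bullet})()$. They arise from those of §5.1 by reflecting at $b$, at $d$, or first at $b$ and then at $d$. We reflect at $d$ only when $e=3$.

We keep the names of the vertices. Reflection at $b$ preserves the graph. Reflection at $d$ replaces the edge $d-a$ by $d-c$.

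**Proposition 5.1.** *For each of these patterns with $e\geq3$, there is a space $Z$ of central elements of degree 2 with the following properties. Write $\bar\Gamma=\Gamma/Z\Gamma$ and $\rho_w(z)=z1_w$.*

*(a) $\bar\Gamma$ is generated in degrees 0 and 1.*

*(b) The map $\rho_w:Z\to V_w$ is onto for $w\ne c$, and $\dim\operatorname{coker}\rho_c\le1$.*

*(c) There is a $\bar\Gamma$-module with simple top $L_c$, simple socle $L_c$, and heart $L_a\oplus L_{a^*}$ (just $L_a$ if $e=3$).*

*Proof.* Start with the patterns of §5.1. Let $x_b\in\langle y,\zeta_c\rangle$ be the action of $x$ on $\pi P_b$. Consider an element
$$z\in\langle\zeta_a,\ \zeta_{a^*},\ \eta,\ x-x_b\rangle.$$
For each $t\in\{b,d,d^*\}$ there is a unique $z_t\in V_t$ with $zg=gz_t$ for all $g\in\pi\Gamma1_t$. The symmetrising form then gives $z_tg=gz$ for $g\in1_t\Gamma\pi$. There are no maps between the projectives of distinct such $t$. Hence $z+\sum_tz_t$ is central. Let $Z$ consist of these elements.

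Property (b) is immediate, with $\ker\rho_c=\langle\zeta_a,\zeta_{a^*}\rangle$ and $\dim V_c=3$. The $K$-modules $\pi\Gamma1_t$, and likewise $1_t\Gamma\pi$, are generated in degree 1. Modulo $Z$, both $x$ and $y$ are multiples of the path $\zeta_c$. This proves (a). The module (5.2) gives (c).

Now reflect at $t=b$ or $t=d$, and transport $Z$ by $\Theta$. The quotient of $\bar\Gamma$ by the ideal generated by $1_t$ is unchanged, and so is $\rho_t$. This preserves (c). It also preserves (b) for $w\neq c$, since $c$ is the only neighbour of $t$ in the new graph.

Before the reflection, $\bar P_t$ has simple socle $L_c$. For $t=b$ this follows from (5.2), and for $t=d$ from (a) and (5.1). By Lemma 2.4, the new quiver has one arrow each way between $t$ and $c$, and no arrows between $t$ and other vertices. There is no loop at $t$, because $\rho_t$ is onto. All arrows are therefore accounted for in degree 1, proving (a).

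It remains to bound the cokernel of the new map $\rho'_c$. Let $\phi$ be the new arrow from $t$ to $c$. Multiplication by $\phi$ is injective on $V'_t$, since otherwise $L_c$ would occur in $\bar P_{t'}$ more often than Lemma 2.4 and (5.1) allow.

Thus an element of $\ker\rho'_c$ annihilates both $P_{c'}$ and $P_{t'}$. These are the only summands of the terms of $\Theta P_c$ and $\Theta P_t$. Hence
$$\ker\rho'_c\subseteq\ker\rho_c\cap\ker\rho_t.$$
For $t=b$, this gives $\operatorname{rank}\rho'_c\ge2$, while $\dim V'_c=3$. Reflection at $b$ does not change $\rho_d$, as $\gamma_{bd}=0$.

For $t=d$, we have $e=3$, $\ker\rho_c\subseteq\mathbb F\zeta_a$ and $\rho_d(\zeta_a)\ne0$. So $\rho'_c$ has rank 3, while $\dim V'_c=4$. ∎

### 5.3. Finiteness

We use Mizuno's theorem that a preprojective algebra $\Pi$ of Dynkin type is $\tau$-tilting finite [Mi].

**Theorem 5.2.** *The exceptions in Corollary 4.3 are Schurian-finite in every characteristic.*

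*Proof.* Write $\phi_{w'w}$ for the arrow $w\to w'$ of $\bar\Gamma$. By (b), all 2-cycles based at a vertex other than $c$ vanish. By (b) and (c), $u=\phi_{ca}\phi_{ac}$ spans $(1_c\bar\Gamma1_c)_2$. The 2-cycles at $c$ through $b$ or $d$ annihilate the module in (c), so they are zero.

Let $e=4$. By (c), the 2-cycle at $c$ through $a^*$ is a non-zero multiple of $u$. After rescaling an arrow, the three 2-cycles at $c$ sum to zero. Thus $\bar\Gamma$ is a quotient of $\Pi(E_6)$.

Let $e=3$. We have $u\phi_{ca}=0$ and $\phi_{bc}\phi_{cb}=0$. If $d$ is joined to $c$, then also $u\phi_{cd}=0$, as $[\bar P_d:L_c]=1$, and $\phi_{dc}\phi_{cb}=0$, as $\gamma_{bd}=0$.

Let $M$ be a non-simple brick. Then $L_c$ is not in both its top and its socle. By duality we may assume it is not in the top, so $M_c$ is spanned by the images of the incoming arrows. Choose a complement $T$ to $\ker(u\phi_{cb})$ in $M_b$. Then
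$$M_c=\phi_{cb}T\oplus\ker u.$$
Replacing $M_b$ by $\ker(u\phi_{cb})$ and $M_c$ by $\ker u$ gives a submodule on which all 2-cycles vanish.

Attach a new vertex to $a$, carrying the space $T$. Give it the map $\phi_{ac}\phi_{cb}:T\to M_a$ and the zero map in the opposite direction. The enlarged graph is $D_5$, and we have obtained a $\Pi(D_5)$-module $\hat M$.

The only arrow that acts non-trivially on $\phi_{cb}T$ is $\phi_{ac}$. So $M$ is recovered from $\hat M$ by adding a copy of $T$ at both $b$ and $c$, joined by the identity. Endomorphisms of $\hat M$ embed in those of $M$ under this construction. Hence $\hat M$ is one of finitely many bricks, and it determines $M$. ∎

Theorems 2.1, 4.1 and 5.2, Corollary 4.3 and Example 3.1 prove Theorem 1.1 for $e\ge3$.

## 6. Blocks of quantum characteristic $e=2$

### 6.1. Blocks of defect at most 3

**Theorem 6.1.** *For $e=2$, every block of defect 2 or 3 is Schurian-finite.*

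*Proof.* If $s=0$ and the defect is 2, there is one simple module. The other blocks have two. Up to Scopes equivalence and the diagram automorphism, they are $B_\mu$ and $B_{s_i\mu}$ for
$$(\mu,i)=(\Lambda_0+\Lambda_1-\delta,\,0)\quad\text{or}\quad(2\Lambda_0-\alpha_0-\delta,\,1).$$
In both cases $B_{\mu+\alpha_i}$ has defect 0, and Lemma 2.4 applies.

In the first case the Cartan matrix is $\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$, so $\bar P_t$ has length 2. In the second, $\bar P_t$ is uniserial of length 3 by (5.2). By Lemma 2.4, $\bar P_{t'}$ has the same length and is also uniserial.

The sum of the polynomial generators on the strands of residue $i$ is central. It acts on $P_t=F_iG$ as the generator $x$ of $\operatorname{End}(P_t)$. Through $\Theta$, a central element also generates $\operatorname{End}(P_{t'})$.

Up to duality, a non-simple brick has only $L_t$, respectively $L_{t'}$, in its top. It is therefore a quotient of a sum of copies of $\bar P_t$, respectively $\bar P_{t'}$. Such modules are representations of the quiver with one arrow and a square-zero loop at its target. This is a string algebra without bands, so it has finite representation type. ∎

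### 6.2. Blocks of defect at least 4

By Corollary 2.3 we work in characteristic 0. We use finite-dimensional modules for the quiver Hecke algebras $R(\beta)$, their induction product $\circ$, and the Mackey filtration [KL].

An alternating residue sequence $\nu$ has a one-dimensional module $T(\nu)$. Fix $h\ge2$ and $\{j,k\}=\{0,1\}$, and put $T_l=T((jk)^l)$.

On a self-extension of $T_l$, each $\psi_r$ acts as zero and $x_r=\xi_r\theta$, where $\theta$ is the canonical square-zero endomorphism. The defining relations hold exactly when $(\xi_r)$ is an arithmetic progression. In particular each $\xi\in\mathbb F^2$ gives a self-extension $T_1^\xi$. Put
$$N=T_{h-1}\circ T_1,\qquad N^\xi=T_{h-1}\circ T_1^\xi.$$

**Lemma 6.2.** *We have $N=T_h\oplus L$ for a brick $L$. Let $J^\xi$ be the preimage of $L$ under $N^\xi/\theta L\to N$. Then the $J^\xi$, for $[\xi]\in\mathbb P^1$, are pairwise non-isomorphic bricks.*

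*Proof.* Adjunction gives non-zero maps $T_h\to N\to T_h$. Over the type A Hecke algebra at $q=-1$, $N$ is the permutation module for $(2h-2,2)$. The composite is therefore a non-zero multiple of the Gaussian binomial $\binom{2h}{2}_{q=-1}=h$. So $T_h$ splits off.

The restriction of $N$ to $R((h-1)\delta)\otimes R(\delta)$ has two Mackey layers, $T_{h-1}\boxtimes T_1$ and $(T_{h-2}\circ T_1)\boxtimes T_1$. Hence $\dim\operatorname{End}N\le2$. So $L$ is a brick with no maps to or from $T_h$.

By adjunction, $\operatorname{Ext}^1(N,T_h)$ is the space of self-extensions of $T_{h-1}\boxtimes T_1$. The class of $N^\xi/\theta L$ is $(0,\dots,0,\xi_1,\xi_2)$. The summand $\operatorname{Ext}^1(T_h,T_h)$ consists of the arithmetic progressions. Since there are at least two zeros, $\xi\mapsto[J^\xi]\in\operatorname{Ext}^1(L,T_h)$ is linear and injective. The lemma follows. ∎

Consider the following three choices of $j$ and a residue sequence $\kappa$. In each, $\Lambda=\Lambda_0+\Lambda_j$ and $U_l$ is a simple module of level one, for $\Lambda_0$.

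| $\kappa$ | $j$ | $U_l$ |
|---|---|---|
| empty | 0 | $T((01)^l)$ |
| $0$ | 1 | $T(0(10)^l)$ |
| $011$ | 0 | the Specht module $S^{(2l+2,1)}$ |

The last module is simple because $2l+3$ is odd. Its residue sequences are $(01)^r011(01)^{l-r}$ for $0\le r\le l$, each occurring twice. Let $\beta_\kappa$ be the sum of the simple roots in $\kappa$.

**Proposition 6.3.** *In each case, $B_{w\mu}$ is Schurian-infinite, where $\mu=\Lambda-\beta_\kappa-h\delta$ and $w$ is any of $1,\ s_j,\ s_ks_j,\ s_js_ks_j,\dots$.*

*Proof.* The restriction of $U_h$ to the last two strands and their complement is $U_{h-1}\boxtimes T_1$. So $M=U_{h-1}\circ T_1$ maps onto $U_h$. Let $M_0$ be the kernel, and put $M^\xi=U_{h-1}\circ T_1^\xi$.

We claim that $M^\xi/\theta M_0$ is an $R^\Lambda$-module. On the two Mackey layers for the first strand, $x_1$ acts as $0$ and as $\xi_1\theta$.

- If $j=0$, all sequences begin with 0, and $x_1^2=\xi_1\theta x_1$. This has image in $\theta M_0$, since $x_1U_h=0$.
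- If $j=1$, then $x_1$ is zero on sequences beginning with 0, and is $\xi_1\theta$ on those beginning with 1. The latter do not occur in $U_h$, so $x_1$ has image in $\theta M_0$.

This proves the claim.

Let $\Phi$ be restriction to $R(\beta_\kappa)\otimes R(h\delta)$. A non-empty $\kappa$ contains more $k$ than $j$. No shorter initial segment of a sequence of $U_{h-1}$ does, and no initial segment of $jk$ does. Thus there is only one Mackey layer, and
$$\Phi(M^\xi/\theta M_0)=U_0\boxtimes(N^\xi/\theta L).$$
Let $W^\xi$ be the submodule generated by $U_0\boxtimes J^\xi$. It is a quotient of $U_0\circ J^\xi$, so the same argument gives $\Phi W^\xi=U_0\boxtimes J^\xi$. Since $\Phi W^\xi$ generates $W^\xi$, Lemma 6.2 shows that the $W^\xi$ are pairwise non-isomorphic bricks of $B_\mu$.

No final segment of a residue sequence of $W^\xi$ contains more $j$ than $k$. Hence $[W^\xi]\in V(\Lambda)$ is killed by the root spaces of $\alpha_j+r\delta$ for all $r\geq0$. These roots are $\alpha_j,\ s_j\alpha_k,\ s_js_k\alpha_j,\dots$.

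On modules killed by $E_i$, the functor $F_i^{(m)}$ is fully faithful and acts on classes as the reflection, up to sign. So we can apply the reflections $s_j,s_k,s_j,\dots$ in turn. At every step the next $E_i$ kills our modules, and the infinite family of bricks is preserved. ∎

**Theorem 6.4.** *For $e=2$, every block of defect at least 4 is Schurian-infinite.*

*Proof.* The dominant weights concerned are $2\Lambda_0-h\delta$, $2\Lambda_0-\alpha_0-h\delta$ and $\Lambda_0+\Lambda_1-h\delta$, with $h\ge2$. Proposition 6.3 and the diagram automorphism cover their Weyl group orbits, apart from the second and third dominant weights themselves.

For the second, take the bricks $W^\xi$ for empty $\kappa$. By (2.1), $\operatorname{End}(F_0W^\xi)=\mathbb F[x]/(x^2)$. The module $F_0W^\xi/xF_0W^\xi$ is generated by its image under $E_0$, which is $W^\xi$. These modules are therefore pairwise non-isomorphic bricks.

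For the third, consider $T(0(10)^{h-1})\circ T(1)$, which is an $R^{\Lambda_0+\Lambda_1}(h\delta)$-module. By [KL] it has simple top $T((01)^h)$ and simple socle $T((10)^h)$. Its heart has the character of the simple level one module $D^{(2h-1,1)}$. So it is uniserial of length 3.

Interchanging 0 and 1 gives a second uniserial module with the same two ends. Its heart is different, since its sequences begin with 1. The quiver thus contains a doubled 4-cycle. ∎

This completes the proof of Theorem 1.1.

## 7. Cyclotomic $q$-Schur algebras

*Proof of Theorem 1.2.* Defect at most 1 and the case $e=3$ are treated in [ALSW, Section 8]. A Hecke algebra block is an idempotent truncation of the corresponding Schur algebra block $S$. By Theorem 1.1 and the non-integral classification [ALSW, Theorem 1.1], only cases (3) and (6) remain.

For any lift of the parameters, both fibres of the Schur algebra are quasi-hereditary with the same Weyl modules. So the map $\iota$ of Proposition 2.2 is bijective, also on the lift of $S$. We may thus replace $S$ by a generic fibre of characteristic 0. There the basic algebra is positively graded, with graded decomposition numbers given by the canonical basis of the Fock space [SW]. It suffices to find a 4-cycle of decomposition numbers equal to $v$.

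In case (6), and for the core blocks in case (3), some bipartition has two symbols $\vee$ and two symbols $\wedge$. Lift $q$ to an element of infinite order, keeping $Q_1=Q_2$. The four bipartitions with the same function $1_X+1_Y$ and words in $\{\vee\wedge,\wedge\vee\}^2$ form such a cycle [BS].

For the non-core blocks in (3), keep $e$ fixed. Scopes equivalences preserve the canonical basis, so we may take $\beta=\delta$. Put $\eta_j=(j,1^{e-j})$. In the Fock space of the Schur algebra, for $j=1,2$ the vector
$$\xi_jf_0\varnothing=(\varnothing,\eta_j)+v(\varnothing,\eta_{j+1})+v(\eta_j,\varnothing)+v^2(\eta_{j+1},\varnothing)$$
is a canonical basis element. Also $(\eta_2,\varnothing)$ has coefficient $v$ in $G((\eta_1,\varnothing))$, as in level one. Hence $(\varnothing,\eta_1)$, $(\varnothing,\eta_2)$, $(\eta_2,\varnothing)$ and $(\eta_1,\varnothing)$ form the required cycle. ∎
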